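\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DontPrintSemicolon
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Gains}{\mathsf{Gains}}
\newcommand{\Sweep}{\mathsf{Sweep}}

\title{Constrained Influence Maximization\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

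\begin{abstract}
Influence maximization in the independent cascade model was recently shown to admit a $(1-1/e-\eps)$ approximation in nearly linear time, provided that every vertex can be a seed and all seeds cost the same. We remove both assumptions. For an arbitrary set of candidate seeds and weighted targets, we obtain the same ratio in nearly linear time under a knapsack or partition-matroid constraint. General matroids require only additional independence queries. We also compute, in nearly linear time, one ordering of the candidates that has the greedy guarantee for all budgets at once.

The algorithms rest on a new second-moment inequality for the influence that remains after a cascade. It shows that polylogarithmically many sampled cascades certify enough marginal gain for greedy selection, regardless of the budget. A splitting search computes the remaining influence of all vertices after each sampled cascade.
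\end{abstract}

\section{Introduction}
A campaign on a social network can rarely recruit anyone it likes. Only some people are willing to act as seeds, they charge different prices, and quotas may limit how many come from each community. The people reached also differ in value. These features give rise to the budgeted, targeted and matroid-constrained forms of influence maximization~\citep{NZ13,NDT16,Du17}.

Formally, we have an independent cascade (IC) network with $n$ vertices and $m$ edges, weights $w(v)\in[0,U]$, and a set $V_0$ of candidates with costs $c(v)\in[1,U]$. The influence $\sigma(S)$ is the expected weight activated by $S\subseteq V_0$. Since $\sigma$ is monotone and submodular~\citep{KKT03}, a $(1-1/e-\eps)$ approximation is available in polynomial time under matroid and knapsack constraints~\citep{CCPV11,Svi04}. No better constant is possible unless $\mathrm P=\mathrm{NP}$~\citep{Fei98}.

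Nearly linear time has been achieved only in the basic setting, with one cardinality budget and every vertex eligible~\citep{Sed26,Zha26}. \citet{Zha26} shortens reverse searches by making random, expensive vertices into seeds. That paper leaves open restricted candidates, other constraints, and a single ordering for all budgets. The obstacle is already visible with two candidates and one seed. Suppose that each candidate reaches the audience through a large subnetwork, with probability about $n^{-1/2}$. Direct sampling then needs about $\sqrt n$ searches to compare them, each search may cost $\Theta(m)$, and none of the vertices responsible for this cost can be seeded.

We resolve these questions for the IC model. The notation $\tO$ hides factors polynomial in $1/\eps$ and $\log(nU/\delta)$.

\begin{theorem}[Constrained influence maximization in nearly linear time]
\label{thm:main}
Let $0<\eps,\delta<1/2$. Each of the following can be computed with probability at least $1-\delta$ within the stated worst-case time. In (ii) and (iii), $\OPT$ is the largest influence of a feasible set, and we assume $\OPT\ge1$.
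\begin{enumerate}
\item[(i)] \emph{All budgets.} In time $\tO(m+n)$, an ordering of $V_0$ such that every prefix $S$ and every $O\subseteq V_0$ with $\sigma(O)\ge1$ satisfy
\[
 \sigma(S)\ge(1-\eps)\bigl(1-e^{-c(S)/c(O)}\bigr)\,\sigma(O).
\]
\item[(ii)] \emph{Matroids.} Given a matroid of rank $r$ on $V_0$, an independent set of influence at least $(1-1/e-\eps)\OPT$, in time $\tO(m+n+r^2)$ with $\tO(n+r^2)$ independence queries. For a partition matroid the total time is $\tO(m+n)$.
\item[(iii)] \emph{Knapsack.} Given a budget $B$, a set of cost at most $B$ and influence at least $(1-1/e-\eps)\OPT$, in time $(1/\eps)^{O(1/\eps^2)}\,\tO(m+n)$.
\end{enumerate}
\end{theorem}

The lower bound of $1$ on the influence only fixes the scale. It holds automatically when candidates have weight at least $1$. With unit costs, part~(i) says that the first $k$ vertices are a $(1-1/e-\eps)$ approximation for every $k$ simultaneously, for any candidate set. The $r^2$ term in~(ii) comes from a standard rounding step that does not examine the network.

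We do not optimize the powers of $1/\eps$ and $\log n$. In the basic setting they are worse than those of~\citet{Zha26}. That paper also covers triggering models, whereas our proof needs independent edges.

\subsection{Related Work}
\paragraph{Reverse sampling and its variants.}
Reverse-reachable sampling is due to~\citet{BBCL14} and was refined by~\citet{TIM14}. It has been adapted to costs and target weights~\citep{NDT16}. With restricted candidates and budget $k$, the usual analysis asks for about $k\,w(V)/\OPT$ samples, and their cost is no longer controlled by $\OPT$. The sketches of~\citet{SKIM14} give an ordering for all budgets on an explicit list of live-edge graphs, in time that grows with the length of the list. \citet{SHEN26} study general diffusion models and explicitly observed cascades. \citet{Poz26} computes all marginal gains at once for analytic approximations of the influence.

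\paragraph{Rare connections and percolation.}
Comparing restricted candidates involves two-terminal reliability, for which \citet{FFG26} give a polynomial-time approximation scheme. Our splitting search is an instance of the RESTART method~\citep{VA91}. Its analysis uses a directed version, with a logarithmic loss, of an inequality conjectured by~\citet{KN24} and since proved for undirected graphs; see~\citet{Gou26}. \citet{AH26} bound adaptivity gaps using that inequality and a depletion argument, which is close in spirit to our Lemma~\ref{lem:stack}. The one correlation inequality that we import is due to~\citet{BHK06}.

\paragraph{Submodular maximization.}
Section~\ref{sec:select} adapts known methods to a one-sided estimator. These are continuous greedy~\citep{CCPV11} with decreasing thresholds~\citep{BV14}, selection in random blocks~\citep{BRS19,CQ19}, and swap rounding~\citep{CVZ10}. For knapsack we follow~\citet{EN19} in guessing the gains of a few special items and taking the cheapest items that match them.

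\subsection{Technique Overview}
\paragraph{Marginal gains as residual influences.}
Simulate the cascade of the current seeds and delete the activated set $F$. The influence $X_v$ of $v$ in the remaining network is an unbiased estimate of its marginal gain. We can afford only polylogarithmically many samples of $F$, and these cannot estimate every gain. The mean of $X_v$ may come from rare cascades that leave all of the routes from $v$ untouched.

\paragraph{Why few cascades suffice.}
Suppose each vertex $v$ is seeded independently with probability $x_v$. Submodularity bounds $\sum_v x_v\,\E X_v$ by the expected influence of the seeds. We prove that the same bound holds for
\[
 \sum_v x_v\sqrt{\E X_v^2}.
\]
We apply this to the current seeds together with random fractions of an optimal solution. It follows that the gains hidden in rare cascades make up only a small part of what that solution could add. Greedy selection may therefore use conservative estimates.

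\paragraph{Computing all residual influences.}
For a given $F$, we estimate every $X_v$ with a search that expands unlikely vertices first and repeats its excursions into unlikely regions. Each vertex is expanded $O(1)$ times in expectation, and the estimates have polylogarithmic relative variance.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation and collects the tools we import. Section~\ref{sec:moment} proves the second-moment inequality. Section~\ref{sec:gains} estimates all marginal gains, and Section~\ref{sec:select} derives Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Independent cascades and residual influence}
Each edge $e$ of the directed graph $G=(V,E)$ is \emph{live} independently with probability $p_e$. Let $A(S)$ be the set reachable from $S$ along live edges, including $S$. Put $\sigma(S)=\E\,w(A(S))$ and $\sigma(O\mid S)=\sigma(S\cup O)-\sigma(S)$. We assume $n\ge2$, adjacency lists, and unit-cost arithmetic and random draws.

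For $x\in[0,1]^V$, let $S_x$ contain each $v$ independently with probability $x_v$. Write $\sigma(x)=\E\,\sigma(S_x)$ and $\sigma(O\mid x)=\E\,\sigma(O\mid S_x)$. Let $\sigma_{-F}(v)$ be the influence of $v$ in the network $G-F$, taken to be zero if $v\in F$. The \emph{residual influence} of $v$ is the random variable
\[
 X_{v,x}=\sigma_{-A(S_x)}(v).
\]
No live edge leaves $A(S_x)$, and the event $A(S_x)=F$ is independent of the edges of $G-F$. Hence
\[
 \E X_{v,x}=\sigma(v\mid x).
\]
Raising $x$ enlarges $A(S_x)$ under the natural coupling, so $X_{v,x}$ is stochastically nonincreasing in $x$. We write $\|X\|_2=\sqrt{\E X^2}$.

\subsection{Elementary inequalities}
The first lemma is a consequence of the directed correlation inequality of~\citet{BHK06}. We include a proof by their Markov-chain method.

\begin{lemma}[Conditional monotonicity]
\label{lem:bhk}
Suppose $x_v<1$ for all $v$, and let $F=A(S_x)$. If $T\subseteq T'$ and $f$ is a nonincreasing set function, then
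\[
 \E[f(F)\mid F\cap T'=\varnothing]\ge\E[f(F)\mid F\cap T=\varnothing].
\]
\end{lemma}
\begin{proof}
Condition on $F\cap T=\varnothing$, and let $R$ be the set of vertices that reach $T$. Given $F$, the set $R$ is distributed as the set reaching $T$ in a fresh live-edge graph of $G-F$. Given $R$, the set $F$ is distributed as the cascade in a fresh copy of $G-R$ from a fresh copy of $S_x\setminus R$. Alternating these two resamplings gives a Markov chain on $F$ that preserves the conditional law. It moves to $\varnothing$ with positive probability from every state, so it converges to that law.

Start the chains for $T$ and $T'$ at $\varnothing$ and drive them with the same randomness. If $F'\subseteq F$, then $R'\supseteq R$, and the next states again satisfy $F'\subseteq F$. Passing to the limit proves the claim.
\end{proof}

\begin{lemma}[Lower tail; \citealp{Mau03}]
\label{lem:tail}
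Let $\bar Y$ be the mean of $N$ independent copies of a nonnegative variable $Y$. For $\rho>0$,
$\Prob[\bar Y<\E Y-\rho\|Y\|_2]\le e^{-N\rho^2/2}$.
\end{lemma}

\begin{lemma}[Swap rounding; \citealp{CVZ10}]
\label{lem:swap}
Given bases $I_1,\dots,I_P$ of a matroid of rank $r$, one can sample a base $I$ with $\E\,\sigma(I)\ge\sigma(\frac1P\sum_j\ind_{I_j})$ without evaluating $\sigma$. The procedure makes at most $Pr$ exchanges between pairs of bases. Each exchange takes $O(r)$ time and independence queries. In a partition matroid it is a swap within one part and takes constant time.
\end{lemma}

\section{A Second-Moment Inequality for Residual Influence}
\label{sec:moment}
\begin{theorem}[Second moments of residual influences]
\label{thm:moment}
For every IC network with nonnegative weights and every $x\in[0,1]^V$,
\[
 \sum_{v\in V}x_v\,\|X_{v,x}\|_2\le\sigma(x).
\]
\end{theorem}

Both sides are continuous in $x$, so we assume $x_v<1$ for all $v$. The proof is an induction on the edges. It needs a stronger statement, about sets of targets and under a conditional law.

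Let $F=A(S_x)$. For $T\subseteq V$, put $u_G(T)=\Prob[F\cap T=\varnothing]>0$. Let $\phi_{G,T}(v,F)$ be the probability that $v$ reaches $T$ in a fresh live-edge graph of $G-F$, taken to be zero if $v\in F$. Define
\[
 \nu_G(v,T)=\E\bigl[\phi_{G,T}(v,F)^2\bigm|F\cap T=\varnothing\bigr]^{1/2}.
\]
We also use the function
\[
 \varphi(r)=\frac{\sqrt{1-r}}{r}\ln\frac1{1-r}\quad(0<r<1),\qquad\varphi(0)=1.
\]
If $1-r=e^{-2y}$, then $\varphi(r)=y/\sinh y$. Thus $\varphi$ is decreasing and at most one.

\begin{lemma}[Conditional form]
\label{lem:induction}
For every $T\subseteq V$, we have $\sum_v x_v\,\nu_G(v,T)\le\ln(1/u_G(T))$.
\end{lemma}
\begin{proof}
We induct on the number of edges, for all $T$ simultaneously. Suppose that no edge enters $T$ from outside. Then $\nu_G(v,T)=\ind\{v\in T\}$ and $u_G(T)=\prod_{v\in T}(1-x_v)$. The claim follows from $x_v\le\ln(1/(1-x_v))$.

Otherwise choose an edge $e=(z,t)$ with $z\notin T$ and $t\in T$, and let $p=p_e$. Let $G'=G-e$, and let $F'$ be the cascade of $S_x$ in $G'$. Write $\Prob'$ and $\E'$ for the law conditioned on $F'\cap T=\varnothing$. Put
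\[
 u=u_{G'}(T),\qquad r=\Prob'[z\in F']<1,\qquad s=\sqrt{1-r}.
\]
The set $F$ misses $T$ exactly when $F'$ misses $T$ and either $z\notin F'$ or $e$ is dead. In that case $F=F'$. Therefore
\[
 u_G(T)=u(1-pr),\qquad u_{G'}(T+z)=u(1-r).
\]

Fix $v$, and abbreviate $\nu=\nu_G(v,T)$, $\nu_0=\nu_{G'}(v,T)$ and $\nu_1=\nu_{G'}(v,T+z)$. Let $X=\phi_{G',T}(v,F')$ and $Y=\phi_{G',T+z}(v,F')$. We have $Y\ge X$, and $X$ is nonincreasing in $F'$. Lemma~\ref{lem:bhk} therefore gives
\begin{equation}
 \nu_1\ge\nu_0.\label{eq:mono}
\end{equation}

Now suppose $F$ misses $T$. If $z\in F'$, the edge $e$ is absent from $G-F$, so $\phi_{G,T}(v,F)=X$. If $z\notin F'$, conditioning on the fresh state of $e$ gives $\phi_{G,T}(v,F)=(1-p)X+pY$. Consequently
\[
 (1-pr)\,\nu^2=(1-p)\,\E'[X^2;z\in F']+\E'\bigl[((1-p)X+pY)^2;z\notin F'\bigr].
\]
Set $a^2=\E'[X^2;z\in F']$ and $b^2=\E'[X^2;z\notin F']$, with $a,b\ge0$. Then $a^2+b^2=\nu_0^2$ and $\E'[Y^2;z\notin F']=s^2\nu_1^2$. We obtain
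\begin{align*}
 \sqrt{1-pr}\;\nu
 &\le\sqrt{(1-p)a^2+((1-p)b+ps\nu_1)^2}\\
 &\le\sqrt{(1-p)a^2+((1-p)b+ps\nu_0)^2}+ps(\nu_1-\nu_0)\\
 &\le\sqrt{(1-p)(a^2+b^2)+ps^2\nu_0^2}+ps(\nu_1-\nu_0)\\
 &=\sqrt{1-pr}\;\nu_0+ps(\nu_1-\nu_0).
\end{align*}
The first line is Minkowski's inequality. The second is the triangle inequality in the plane together with~\eqref{eq:mono}. The third uses convexity of the square. Thus
\[
 \nu\le(1-\mu)\nu_0+\mu\nu_1,\qquad\text{where }\mu=p\sqrt{\frac{1-r}{1-pr}}\in[0,1].
\]

The coefficient $\mu$ does not depend on $v$. Multiply by $x_v$, sum over $v$, and apply the induction hypothesis in $G'$ to $T$ and to $T+z$. This gives
\[
 \sum_v x_v\,\nu_G(v,T)\le\ln\frac1u+\mu\ln\frac1{1-r}.
\]
Finally, since $\varphi$ is decreasing,
\[
 \mu\ln\frac1{1-r}=\frac{pr}{\sqrt{1-pr}}\,\varphi(r)\le\frac{pr}{\sqrt{1-pr}}\,\varphi(pr)=\ln\frac1{1-pr}.
\]
The sum is therefore at most $\ln(1/(u(1-pr)))=\ln(1/u_G(T))$.
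\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Write $u_t=u_G(\{t\})$. We have $X_{v,x}=\sum_t w(t)\ind\{t\notin F\}\,\phi_{G,\{t\}}(v,F)$. By Minkowski's inequality and Lemma~\ref{lem:induction},
\[
 \sum_v x_v\|X_{v,x}\|_2
 \le\sum_t w(t)\sqrt{u_t}\sum_v x_v\,\nu_G(v,\{t\})
 \le\sum_t w(t)\sqrt{u_t}\ln\frac1{u_t}.
\]
Since $\sqrt u\ln(1/u)=(1-u)\varphi(1-u)\le1-u$, the right side is at most $\sigma(x)$.
\end{proof}

\begin{remark}[The exponent is best possible]
Take a complete binary tree of depth $h$, directed toward the root, with edge probability $p\in(1/2,1)$ and weight one at the root only. Seed each leaf with probability $y=(2p-1)/p^2$. Every vertex is then active with probability $y$. For a leaf $v$, the variable $X_{v,x}$ equals $p^h$ with probability $(1-y)((1-p)/p)^h$ and is zero otherwise. Hence $\sum_v x_v\|X_{v,x}\|_q$ is proportional to $\bigl(2p\,((1-p)/p)^{1/q}\bigr)^h$. If $q>2$ and $p$ is close to $1/2$, this is unbounded in $h$.
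\end{remark}

\section{Estimating All Marginal Gains in Nearly Linear Time}
\label{sec:gains}
We first estimate the influence of every single vertex in a given network. We then apply this estimator to sampled residual networks. In this section, $\tO$ hides factors polynomial in $1/\eta$ and $\log(nU/\delta)$.

\subsection{A splitting search}
Fix a source $o$, and let $q_v$ be the probability that $o$ reaches $v$. Write $H\to v$ for the event $v\in A(H)$.

\begin{lemma}[Starting from likely vertices]
\label{lem:stack}
If $q_u\ge\alpha$ for all $u\in H$, then $\Prob[H\to v]\le Nq_v+ne^{-\alpha N}$ for every vertex $v$ and positive integer $N$.
\end{lemma}
\begin{proof}
As in the stack construction of~\citet{Wil96}, give each vertex a stack of independent samples of its live out-edges. Run $N$ searches from $o$ in turn, popping the stack of a vertex whenever a search expands it. Each search reads only unused entries, so the $N$ reached sets are independent copies of $A(o)$.

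The original top entries form a live-edge graph $L$. No edge of $L$ leaves the union of the reached sets, because the first search to reach a vertex follows its edges in $L$. If the union contains $H$ and $H\to v$ in $L$, it therefore contains $v$. The union contains $v$ with probability at most $Nq_v$, and it misses part of $H$ with probability at most $n(1-\alpha)^N$.
\end{proof}

Assume for now that every edge has probability at least $1/2$. Fix an integer $J\ge0$ and put $\bar q_v=\max\{q_v,2^{-J}\}$. Suppose we are given \emph{levels} $\lambda(v)\in\{0,\dots,J\}$ with
\begin{equation}
 \bar q_v/2\le2^{-\lambda(v)}\le3\bar q_v.\label{eq:levels}
\end{equation}
An edge $(u,v)$ has $q_v\ge q_u/2$, so $\lambda(v)\le\lambda(u)+3$. Also $\lambda(o)\le1$.

The \emph{state} of a search consists of its discovered vertices and, for each level, a stack of those not yet expanded. The \emph{level of the state} is the highest level with a nonempty stack, or $-1$ if there is none. The \emph{plain search} repeatedly expands the top vertex of that stack, sampling its out-edges afresh. Algorithm~\ref{alg:split} runs each excursion above the current level twice and continues from the second run.

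\begin{algorithm}[H]
\caption{$\Split(j)$: a search with repeated excursions}
\label{alg:split}
\While{the level of the state is at least $j$}{
 \eIf{the level equals $j$}{
  Expand the next vertex $v$, and increase the counter $N_v$\;
 }{
  Call $\Split(j+1)$, then undo its changes to the state but keep the counters\;
  Call $\Split(j+1)$ again with fresh randomness\;
 }
}
\end{algorithm}

\begin{lemma}[Moments and work of the splitting search]
\label{lem:split}
Run $\Split(0)$ with zero counters from the state in which only $o$ is discovered. The estimates $Z_v=2^{-\lambda(v)}N_v$ satisfy
\[
 \E Z_v=q_v,\qquad\E Z_v^2=O\bigl((J+1)(J+\log n)\bigr)\,\bar q_v^{\,2}.
\]
The expected running time is $O((m+n)(J+1)^2)$.
\end{lemma}
\begin{proof}
By downward induction on $j$, the net effect of $\Split(j)$ on the state is that of a plain search run until the level drops below $j$. Moreover, every call of $\Split(j)$ starts at level at most $j+2$. This holds for the first call. A call of $\Split(j+1)$ starts either from the initial state of its parent call or just after an expansion at level $j$, and hence at level at most $j+3$.

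\emph{Hitting probabilities.} Fix $v$, and put $H_j=\{u:\lambda(u)\le j\}$ and $\beta_j=\Prob[H_j\to v]$. From any state of level at most $j$, the plain search goes on to expand $v$ with probability at most $\beta_j$. We claim that
\begin{equation}
 \beta_j\le\kappa\,2^j\bar q_v,\qquad\kappa=3\ln(n2^J)+3.\label{eq:beta}
\end{equation}
If $2^{-j}/3\le2^{-J}$, the right side is at least one. Otherwise~\eqref{eq:levels} gives $q_u\ge2^{-j}/3$ on $H_j$. Lemma~\ref{lem:stack} with $N=\lceil3\cdot2^j\ln(n2^J)\rceil$ then gives $\beta_j\le(N+1)\bar q_v$, which proves~\eqref{eq:beta}.

\emph{Moments.} Let $i=\lambda(v)$ and $j\le i$. For a state $\omega$, let $h_j(\omega)$ be the probability that the plain search from $\omega$ expands $v$ before the level drops below $j$. Let $Z^{(j)}$ be $2^{j-i}$ times the increase in $N_v$ during a call of $\Split(j)$ from $\omega$. Define $R_i=1$ and $R_j=R_{j+1}/2+3\beta_{j+3}$. We show by downward induction that $\E Z^{(j)}=h_j(\omega)$, and that $\E(Z^{(j)})^2\le R_jh_j(\omega)$ if $\omega$ has level at most $j+2$.

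For $j=i$, the variable $Z^{(i)}$ is an indicator and both claims hold. For $j<i$, let $\omega_1,\omega_2,\dots$ be the states at which the call enters its second branch. Then $Z^{(j)}=\sum_kY_k$, where, given the past, $Y_k$ is the average of two independent copies of $Z^{(j+1)}$ started at $\omega_k$. The plain search expands $v$ at most once, and only during one of these excursions. Hence
\[
 \E Z^{(j)}=\E\sum_kh_{j+1}(\omega_k)=h_j(\omega).
\]
Each $\omega_k$ has level at most $j+3$, so the conditional second moment of $Y_k$ is at most $\frac12(R_{j+1}+\beta_{j+3})h_{j+1}(\omega_k)$. After the $k$th excursion the level is at most $j$. By the formula for the mean, the conditional expectation of $\sum_{l>k}Y_l$ at that time is at most $\beta_j$. Expanding the square gives
\[
 \E(Z^{(j)})^2\le\bigl(\tfrac12R_{j+1}+\tfrac12\beta_{j+3}+2\beta_j\bigr)h_j(\omega)\le R_jh_j(\omega).
\]
For the initial state, $h_0=q_v$. By~\eqref{eq:levels} and~\eqref{eq:beta},
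\[
 R_0=2^{-i}+3\sum_{j<i}2^{-j}\beta_{j+3}\le(3+24J\kappa)\bar q_v.
\]

\emph{Work.} We have $\E N_v=2^{\lambda(v)}q_v\le2$. Expanding $v$, and undoing the expansion from a log, takes time $O(1+\deg^+(v))$. Every call contains an expansion, and every expansion lies in at most $J+1$ nested calls. Finding the level takes time $O(J+1)$. These bounds give the stated time.
\end{proof}

\begin{lemma}[All single-vertex influences]
\label{lem:single}
Let $0<\eta\le1/4$. In worst-case time $\tO(m+n)$ one can compute numbers $\hat\sigma(v)\ge0$ such that, with probability at least $1-\delta$,
\[
 (1-\eta)\sigma(v)-\eta/n\le\hat\sigma(v)\le\sigma(v)\qquad\text{for all }v.
\]
\end{lemma}
\begin{proof}
Let $\eta'=\eta/3$, $\xi=\eta'/(nU)$ and $\theta=\xi\eta/(2n)$. Reverse all edges, and add a source $o$ with an edge of probability $\xi w(t)$ to each vertex $t$. Then
\[
 q_v=\E\Bigl[1-\prod_{t\in A(v)}(1-\xi w(t))\Bigr]\in\bigl[(1-\eta')\xi\sigma(v),\ \xi\sigma(v)\bigr],
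\]
where $A(v)$ refers to the original network. It suffices to find $\hat q_v$ with $|\hat q_v-q_v|\le\eta'q_v+\theta$. We can then output $\max\{0,\hat q_v-\theta\}/((1+\eta')\xi)$.

Delete all edges of probability below $\theta/(2(m+n))$. This lowers each $q_v$ by at most $\theta/2$. Replace each remaining edge by a path whose edge probabilities are at least $1/2$ and have the same product. The size grows by a logarithmic factor.

For $J=0,1,\dots,\lceil\log_2(2/\theta)\rceil$ in turn, we estimate every $q_v$ to within $\eta'\max\{q_v,2^{-J}\}$. For $J=0$, set all levels to zero. For $J>0$, clip the previous estimate to $[2^{-J},1]$. The result $q'_v$ lies in $[\bar q_v/2,3\bar q_v/2]$, so $\lambda(v)=\lfloor\log_2(1/q'_v)\rfloor$ satisfies~\eqref{eq:levels}.

By Lemma~\ref{lem:split} and Chebyshev's inequality, the mean of a group of $\tO(1)$ runs has the required accuracy for a given $v$ with probability $9/10$. Abort a group, reporting zeros, if it exceeds ten times the bound on its expected time. It is then accurate with probability at least $4/5$. The median of logarithmically many groups is accurate for all vertices and all stages with probability $1-\delta$.
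\end{proof}

\subsection{Certified gains from few cascades}
For a parameter $\rho\in(0,1)$ and a nonnegative variable $X$, define
\[
 \low(X)=\sup\bigl\{\E Y-\rho\|Y\|_2:\ Y\ge0\text{ is stochastically dominated by }X\bigr\}.
\]
This quantity lies in $[0,\E X]$ and is monotone under stochastic domination. By Lemma~\ref{lem:tail}, the mean of $N$ copies of $X$ falls below $\low(X)$ with probability at most $e^{-N\rho^2/2}$. For a single vertex, $\low(X_{v,x})$ may be far smaller than the true gain. The next lemma shows that it is nevertheless large enough in total.

\begin{lemma}[Little gain is hidden]
\label{lem:hidden}
For all $x$ and $O$, with $H=\sigma(x)+\sigma(O\mid x)$,
\[
 \sigma(O\mid x)\le\sum_{v\in O}\low(X_{v,x})+\rho\Bigl(1+\ln\frac{4n}\rho\Bigr)H.
\]
\end{lemma}
\begin{proof}
Let $O_s$ contain each element of $O$ independently with probability $s$, and put $h(s)=\E\,\sigma(S_x\cup O_s)$. Then $h(0)=\sigma(x)$ and $h(1)=H$. Let $Y_{v,s}$ be the residual influence of $v$ after the cascade of $S_x\cup(O_s\setminus\{v\})$. It is stochastically dominated by $X_{v,x}$, and
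\[
 h'(s)=\sum_{v\in O}\E Y_{v,s}\le\sum_{v\in O}\low(X_{v,x})+\rho\sum_{v\in O}\|Y_{v,s}\|_2.
\]
The set $S_x\cup O_s$ has the law of $S_{x'}$ for a vector $x'$ with $x'_v\ge s$ on $O$. The variable $X_{v,x'}$ equals $Y_{v,s}$ if $v\notin O_s$ and is zero otherwise. Thus $\|X_{v,x'}\|_2=\sqrt{1-s}\,\|Y_{v,s}\|_2$. Theorem~\ref{thm:moment} gives
\[
 \sum_{v\in O}\|Y_{v,s}\|_2\le\frac{H}{s\sqrt{1-s}}\qquad(0<s<1).
\]
Put $s_0=\rho/n$. On $[0,s_0]$, use the trivial bound $h'(s)\le nH$. On $[s_0,1]$, use the preceding bounds and $\int_{s_0}^1ds/(s\sqrt{1-s})\le\ln(4/s_0)$.
\end{proof}

\begin{theorem}[All marginal gains]
\label{thm:gains}
For $0<\eta\le1/4$ there is a deterministic function $\ell(v\mid x)\ge0$, nonincreasing in $x$, such that
\begin{equation}
 \sum_{v\in O}\ell(v\mid x)\ge(1-2\eta)\sigma(O)-\sigma(x)-\eta\qquad\text{for all }x\text{ and }O.\label{eq:total}
\end{equation}
There is also an algorithm $\Gains(x)$, with worst-case time $\tO(m+n)$, whose output $d$ satisfies
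\begin{equation}
 \ell(v\mid x)\le d(v)\le\sigma(v\mid x)\qquad\text{for all }v\label{eq:sandwich}
\end{equation}
with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
Let $\eta_0=\eta/3$, and choose $\rho=\Theta(\eta/\log(n/\eta))$ with $\rho(1+\ln(4n/\rho))\le\eta_0$. Define
\[
 \ell(v\mid x)=\max\{0,\ (1-2\eta_0)\low(X_{v,x})-\eta_0/n\}.
\]
This is nonincreasing in $x$ and at most $\sigma(v\mid x)$. By Lemma~\ref{lem:hidden}, its sum over $O$ is at least $\sigma(O\mid x)-\eta H-\eta$. If $\sigma(x)\le\sigma(O)$, then $H\le2\sigma(O)$, and $\sigma(O\mid x)\ge\sigma(O)-\sigma(x)$ gives~\eqref{eq:total}. Otherwise the right side of~\eqref{eq:total} is negative.

The algorithm draws $g=\lceil\ln(3n/\delta)/\ln(1+\eta_0)\rceil$ groups of $N=\lceil2\rho^{-2}\ln(3ng/\delta)\rceil$ independent cascades $F=A(S_x)$. For each cascade it applies Lemma~\ref{lem:single} to $G-F$, with accuracy $\eta_0$ and failure probability $\delta/(3gN)$. We regard the vertices of $F$ as isolated and of weight zero, so the vertex count stays $n$. For each $v$, it averages the estimates within each group. It returns the smallest group average divided by $1+\eta_0$.

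Consider the group averages of the exact values $\sigma_{-F}(v)$. By Markov's inequality, each exceeds $(1+\eta_0)\sigma(v\mid x)$ with probability at most $1/(1+\eta_0)$. So all of them do with probability at most $\delta/(3n)$. Each falls below $\low(X_{v,x})$ with probability at most $\delta/(3ng)$. If neither event occurs for any $v$ and all calls to Lemma~\ref{lem:single} succeed, then~\eqref{eq:sandwich} holds.
\end{proof}

\section{Seed Selection under Constraints}
\label{sec:select}
Let $\eta=1/P$, where $P$ is an integer equal to a sufficiently large constant multiple of $\lceil1/\eps\rceil$. Each randomized subroutine is given failure probability $\delta$ divided by an upper bound on the total number of calls. We analyze executions in which all of them succeed.

\subsection{A threshold sweep with few estimates}
The algorithms maintain a vector $x$, initially zero. To \emph{select $v$ with strength $\alpha$} is to replace $x_v$ by $x_v+\alpha(1-x_v)$. This gives $v$ one more independent chance $\alpha$ of being seeded, and it raises $\sigma(x)$ by exactly $\alpha\,\sigma(v\mid x)$.

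A sweep selects a set $I\subseteq Q$ belonging to a down-closed family $\mathcal I$. A vertex $v$ is \emph{available} if $v\notin I$ and $I+v\in\mathcal I$. The thresholds are $nU(1-\eta)^j$ for $j=0,1,\dots$, ending with the first value $\tau_{\min}\le\eta/(nU)$. Put $\gamma=\eta/(2+2\ln n+\ln(1/\delta'))$, where $\delta'$ is the failure probability allowed for one threshold and one cost class.

\begin{algorithm}[H]
\caption{$\Sweep(Q,c,\mathcal I,\alpha)$: greedy selection in random blocks}
\label{alg:sweep}
$I\gets\varnothing$\;
\For{each threshold $\tau$ in decreasing order, and each $i=0,\dots,\lfloor\log_2U\rfloor$}{
 $D\gets\{v\in Q:2^i\le c(v)<2^{i+1}\}$; $s\gets0$\;
 \Repeat{$D=\varnothing$}{
  $d\gets\Gains(x)$\;
  Remove from $D$ every $v$ that is unavailable or has $d(v)<\tau c(v)$\;
  Scan $D$ in uniformly random order. Select each vertex that is still available with strength $\alpha$ and add it to $I$. Stop after $\max\{1,\lfloor\gamma s\rfloor\}$ selections or at the end of the scan\;
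  Increase $s$ by the number of selections\;
 }
}
\end{algorithm}

Call a selection \emph{bad} if $\sigma(v\mid x)<\tau c(v)$ at the moment it is made. A \emph{pass} is one iteration of the outer loop.

\begin{lemma}[Sweep guarantees]
\label{lem:sweep}
A sweep makes $\tO(1)$ calls to $\Gains$ and $\tO(n)$ availability tests. With probability at least $1-\delta'$ per pass, provided the calls to $\Gains$ succeed:
\begin{enumerate}
\item[(a)] in every initial segment of a pass, bad selections account for at most a $2\eta$ fraction of the selected cost;
\item[(b)] once the passes for $\tau$ are complete, every $v\in Q$ is unavailable or has $\ell(v\mid x)<\tau c(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each round of a pass either increases $s$ by $\max\{1,\lfloor\gamma s\rfloor\}$ or leaves nothing available in $D$. So a pass has $O(\gamma^{-1}\log n)$ rounds. Part~(b) follows from~\eqref{eq:sandwich} and the monotonicity of $\ell$.

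For~(a), let $D_j$ be the filtered list in round $j$. Let $\pi_k$ be the conditional probability, given the past, that the $k$th selection of the pass is bad. A selection in round $j$ is uniform among the available members of $D_j$. Every member of $D_{j+1}$ is available, and would not be bad, throughout round $j$. Hence $\pi_k\le1-|D_{j+1}|/|D_j|$. Summed over rounds, these bounds total at most $1+\ln n$.

Consider the first $s$ selections. If $\gamma s<2$, each is the first selection of its round, and none is bad. Otherwise each round involved has at most $\gamma s$ selections, so $\sum_{k\le s}\pi_k\le\gamma s(1+\ln n)$. Let $b_s$ count the bad selections among them. The process $\exp(b_s-2\sum_{k\le s}\pi_k)$ is a supermartingale, so with probability $1-\delta'$ it never exceeds $1/\delta'$. In that case
\[
 b_s\le2\gamma s(1+\ln n)+\ln(1/\delta')\le\eta s.
\]
Costs within a pass differ by a factor of at most two, which gives~(a).
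\end{proof}

\begin{lemma}[Gain of a sweep]
\label{lem:gain}
Suppose a sweep, possibly stopped early, ends at $x$. Let $I(\tau)$ be the set selected at thresholds at least $\tau$. For $O\subseteq Q$, let $O(\tau)=\{v\in O:\ell(v\mid x)\ge\tau c(v)\}$. If $c(I(\tau))\ge(1-\eta)c(O(\tau))$ for every threshold $\tau$, then the sweep raised $\sigma(x)$ by at least
\[
 \alpha\Bigl((1-4\eta)\sum_{v\in O}\ell(v\mid x)-\eta\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\tau_v$ be the threshold at which $v\in I$ was selected. By Lemma~\ref{lem:sweep}(a), the increase is at least $\alpha(1-2\eta)\sum_{v\in I}\tau_vc(v)$. For $v\in O$, let $\tau_v^*$ be the largest threshold not exceeding $\ell(v\mid x)/c(v)$, or zero if there is none. Summation by parts turns the hypothesis into
\[
 \sum_{v\in I}\tau_vc(v)\ge(1-\eta)\sum_{v\in O}\tau_v^*c(v).
\]
Since $\ell(v\mid x)\le nU$, we have $\tau_v^*c(v)\ge(1-\eta)\ell(v\mid x)-\tau_{\min}c(v)$. Finally, $\tau_{\min}c(O)\le\eta$.
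\end{proof}

\subsection{One ordering for all budgets}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Run one sweep on $V_0$ with strength one and no feasibility restriction. List the candidates in order of selection, followed by the rest. Here $x$ is the indicator of the selected set, and selected vertices have $\ell(v\mid x)=0$.

Fix $O$ with $\sigma(O)\ge1$, and put $\Delta=(1-3\eta)\sigma(O)$. While threshold $\tau$ is in use, every candidate has $\ell(v\mid x)\le\tau c(v)/(1-\eta)$. This follows from Lemma~\ref{lem:sweep}(b) and is trivial for the first threshold. By~\eqref{eq:total},
\[
 \tau\ge(1-\eta)\,\frac{\Delta-\sigma(x)}{c(O)}.
\]
A selection $v$ that is not bad therefore multiplies $\max\{0,\Delta-\sigma(x)\}$ by at most $e^{-(1-\eta)c(v)/c(O)}$. Bad selections do not increase this quantity.

Let $S$ be a prefix of the selected vertices, and put $y=c(S)/c(O)$. By Lemma~\ref{lem:sweep}(a) and concavity,
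\[
 \sigma(S)\ge\bigl(1-e^{-(1-3\eta)y}\bigr)\Delta\ge(1-3\eta)^2(1-e^{-y})\,\sigma(O).
\]
At the end of the sweep, $\sum_{v\in O}\ell(v\mid x)\le\tau_{\min}c(O)\le\eta$. Then~\eqref{eq:total} gives $\sigma(x)\ge(1-4\eta)\sigma(O)$, which covers the longer prefixes.
\end{proof}

\subsection{Matroid constraints}
The remaining two algorithms run $P$ phases with strength $\eta$. Let $x^j$ be the vector after phase $j$. In both cases we show that
\begin{equation}
 \sigma(x^j)-\sigma(x^{j-1})\ge\eta\bigl(\Delta-\sigma(x^j)\bigr),\qquad\Delta=(1-11\eta)\OPT.\label{eq:phase}
\end{equation}
This implies $\sigma(x^P)\ge(1-(1+\eta)^{-P})\Delta=(1-1/e-O(\eta))\OPT$.

We then round $x^P$ to a random feasible set. Suppose its expected influence is at least $\sigma(x^P)$. Its influence never exceeds $\OPT$, so it is at least $\sigma(x^P)-\eta\OPT$ with probability at least $\eta$. We repeat the rounding $\tO(1)$ times and return the set with the largest estimated influence. To estimate $\sigma(S)$, add a vertex of weight zero with probability-one edges to $S$ and apply Lemma~\ref{lem:single}. This final step loses $O(\eta)\OPT$.

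\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Phase $j$ is a sweep on $V_0$ with unit costs, with the matroid as $\mathcal I$. Let $I_j$ be the set it selects, and let $O$ be optimal. By Lemma~\ref{lem:sweep}(b) and the monotonicity of $\ell$, every member of $O(\tau)$ is unavailable after the passes for $\tau$. It therefore lies in the span of $I_j(\tau)$. Since $O$ is independent, $|O(\tau)|\le|I_j(\tau)|$. Lemma~\ref{lem:gain}, inequality~\eqref{eq:total} and $\OPT\ge1$ now give~\eqref{eq:phase}.

We have $x^P\le\frac1P\sum_j\ind_{I_j}$. Extend each $I_j$ to a base and round by Lemma~\ref{lem:swap}. The time bounds follow from Theorem~\ref{thm:gains} and Lemmas~\ref{lem:sweep} and~\ref{lem:swap}. In a partition matroid, availability is tested with one counter per part.
\end{proof}

\subsection{Knapsack constraints}
\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
\emph{Creating slack.} Sort an optimal set $O$ by decreasing cost. If $|O|\le4P$, put $O_1=O$ and $O_2=\varnothing$. Otherwise divide its first $4P$ elements into $P$ consecutive groups of four. By submodularity, deleting one of these groups loses at most $\eta\OPT$. Let $O_1$ and $O_2$ be the elements before and after that group, and let $c^*$ be the largest cost in $O_2$ (zero if $O_2$ is empty). In both cases,
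\[
 |O_1|\le4P,\qquad\sigma(O_1\cup O_2)\ge(1-\eta)\OPT,\qquad c(O_1)+c(O_2)+4c^*\le B.
\]
Write $O_1=\{o_1,\dots,o_t\}$.

\emph{The algorithm.} Guess $t$, whether $O_2$ is empty, and a value $\Gamma\in[\OPT,2\OPT)$. If $O_2\ne\varnothing$, also guess $\hat c\in[c^*,2c^*)$ and $\hat C\in[(1-\eta)c(O_2),c(O_2)]$. Geometric grids give $\tO(1)$ possibilities. Phase $j$ has two steps.
\begin{enumerate}
\item For $i=1,\dots,t$, guess $g_{ij}$, the current value of $\ell(o_i\mid x)$ rounded down to a multiple of $\eta\Gamma/t$. Call $\Gains(x)$, and select with strength $\eta$ a cheapest candidate $v_{ij}$ with $d(v_{ij})\ge g_{ij}$.
\item If $O_2\ne\varnothing$, run a sweep with strength $\eta$ and no feasibility restriction on the candidates of cost at most $\hat c$. Stop it as soon as the cost selected in this sweep reaches $\hat C$.
\end{enumerate}
Each $g_{ij}$ lies in $[0,\Gamma]$ and so has at most $tP+1$ possible values. We explore all choices, which gives $(1/\eps)^{O(1/\eps^2)}\,\tO(1)$ branches. A branch is abandoned if no candidate qualifies. Consider the branch in which every guess is correct.

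\emph{Progress.} In the first step, $o_i$ itself qualifies by~\eqref{eq:sandwich}, so $c(v_{ij})\le c(o_i)$. The step raises $\sigma(x)$ by at least
\[
 \eta\sum_ig_{ij}\ge\eta\Bigl(\sum_{v\in O_1}\ell(v\mid x^j)-\eta\Gamma\Bigr).
\]
In the second step, fix a threshold $\tau$. If its passes were completed, then $O_2(\tau)\subseteq I(\tau)$. Otherwise the sweep was stopped and $c(I(\tau))\ge\hat C\ge(1-\eta)c(O_2)$. So Lemma~\ref{lem:gain} applies to $O_2$. Adding the two gains and applying~\eqref{eq:total} to $O_1\cup O_2$ gives~\eqref{eq:phase}.

\emph{Rounding.} Arrange the selections in blocks of at most $P$. For each $i$, the selections $v_{i1},\dots,v_{iP}$ form one block. Sort all selections from the second steps by decreasing cost, with multiplicity, and cut them into consecutive blocks of $P$. Independently for each block, output at most one member, each with probability $1/P$.

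The set $S_{x^P}$ is obtained by keeping every selection independently with probability $1/P$. For any fixed set $Y$, keeping the members of one block in this way adds at most $\frac1P\sum_v\sigma(v\mid Y)$ in expectation, where the sum is over the block. Our rounding of that block adds exactly this amount. Replacing the blocks one at a time shows that the output has expected influence at least $\sigma(x^P)$.

The blocks of the first kind contribute cost at most $c(O_1)$. Among the sorted blocks, the first contributes at most $\hat c$, and each later one contributes at most the average cost in the preceding block. The second steps select total cost at most $P(\hat C+\hat c)$. So the sorted blocks contribute at most $\hat C+2\hat c\le c(O_2)+4c^*$, and the output is always feasible.

We round in every branch, discard sets of cost above $B$, and return the remaining set with the largest estimated influence.
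\end{proof}

\section{Conclusion}
\label{sec:conclusion}
In the IC model, restricted candidates, target weights, seed costs and partition quotas are all compatible with the ratio $1-1/e-\eps$ in nearly linear time. The structural reason is Theorem~\ref{thm:moment}: the usual bound on a weighted sum of marginal gains remains true when means are replaced by $L^2$ norms. As a result, the number of sampled cascades need not grow with the budget.

Three questions remain open here. The first is the best dependence on $\eps$, which our algorithms leave polynomial in parts~(i) and~(ii) and exponential in part~(iii). The second is whether the results extend to the linear threshold model or to deadlines. The third is whether each individual marginal gain can be estimated to relative error in nearly linear time, since Theorem~\ref{thm:gains} controls underestimation only in total.

\begin{thebibliography}{99}\small
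\bibitem[Badanidiyuru and Vondr\'ak(2014)]{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.
\bibitem[Balkanski et~al.(2019)]{BRS19} E.~Balkanski, A.~Rubinstein, and Y.~Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. In \emph{STOC}, 2019.
\bibitem[Borgs et~al.(2014)]{BBCL14} C.~Borgs, M.~Brautbar, J.~Chayes, and B.~Lucier. Maximizing social influence in nearly optimal time. In \emph{SODA}, 2014. Revised version arXiv:1212.0884v5.
\bibitem[Calinescu et~al.(2011)]{CCPV11} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 40(6), 2011.
\bibitem[Chekuri and Quanrud(2019)]{CQ19} C.~Chekuri and K.~Quanrud. Parallelizing greedy for submodular set function maximization in matroids and beyond. In \emph{STOC}, 2019.
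\bibitem[Chekuri et~al.(2010)]{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem[Cohen et~al.(2014)]{SKIM14} E.~Cohen, D.~Delling, T.~Pajor, and R.~F. Werneck. Sketch-based influence maximization and computation: Scaling up with guarantees. In \emph{CIKM}, 2014.
\bibitem[de~Azevedo and Hennebelle(2026)]{AH26} G.~de~Azevedo and U.~Hennebelle. Adaptivity gaps for influence maximization: Percolation and depletion. arXiv:2611.39973, 2026.
\bibitem[Du et~al.(2017)]{Du17} N.~Du, Y.~Liang, M.-F. Balcan, M.~Gomez-Rodriguez, H.~Zha, and L.~Song. Scalable influence maximization for multiple products in continuous-time diffusion networks. \emph{Journal of Machine Learning Research}, 18, 2017.
\bibitem[Ene and Nguyen(2019)]{EN19} A.~Ene and H.~L. Nguyen. A nearly-linear time algorithm for submodular maximization with a knapsack constraint. In \emph{ICALP}, 2019.
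\bibitem[Feige(1998)]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.
\bibitem[Feng et~al.(2026)]{FFG26} W.~Feng, Y.~Fu, and H.~Guo. Approximating two-terminal network reliability. arXiv:2608.02523, 2026.
\bibitem[Gou\'er\'e(2026)]{Gou26} J.-B. Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture. arXiv:2610.30063, 2026.
\bibitem[Kempe et~al.(2003)]{KKT03} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
\bibitem[Kozma and Nitzan(2024)]{KN24} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.
\bibitem[Maurer(2003)]{Mau03} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{Journal of Inequalities in Pure and Applied Mathematics}, 4(1), 2003.
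\bibitem[Nguyen and Zheng(2013)]{NZ13} H.~Nguyen and R.~Zheng. On budgeted influence maximization in social networks. \emph{IEEE Journal on Selected Areas in Communications}, 31(6), 2013.
\bibitem[Nguyen et~al.(2016)]{NDT16} H.~T. Nguyen, T.~N. Dinh, and M.~T. Thai. Cost-aware targeted viral marketing in billion-scale networks. In \emph{INFOCOM}, 2016.
\bibitem[Po\v{z}ar(2026)]{Poz26} M.~Po\v{z}ar. Highly scalable influence maximization: All marginal gain estimates for the cost of one. arXiv:2611.36498, 2026.
\bibitem[Seddighin(2026)]{Sed26} S.~Seddighin. Maximizing social influence in almost linear time. arXiv:2609.36236, 2026.
\bibitem[Spaeh et~al.(2026)]{SHEN26} F.~Spaeh, T.~Haris, A.~Ene, and H.~L. Nguyen. Efficient algorithms for influence maximization in general models and observed cascades. arXiv:2606.22241, 2026.
\bibitem[Sviridenko(2004)]{Svi04} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Operations Research Letters}, 32(1), 2004.
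\bibitem[Tang et~al.(2014)]{TIM14} Y.~Tang, X.~Xiao, and Y.~Shi. Influence maximization: Near-optimal time complexity meets practical efficiency. In \emph{SIGMOD}, 2014.
\bibitem[van~den Berg et~al.(2006)]{BHK06} J.~van~den Berg, O.~H\"aggstr\"om, and J.~Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures \& Algorithms}, 29:417--435, 2006.
\bibitem[Vill\'en-Altamirano and Vill\'en-Altamirano(1991)]{VA91} M.~Vill\'en-Altamirano and J.~Vill\'en-Altamirano. RESTART: A method for accelerating rare event simulations. In \emph{13th International Teletraffic Congress}, 1991.
\bibitem[Wilson(1996)]{Wil96} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{STOC}, 1996.
\bibitem[Zhang(2026)]{Zha26} Z.~Zhang. Budget-independent influence maximization in nearly linear time. arXiv:2609.23604, 2026.
\end{thebibliography}
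\end{document}
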